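\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\title{Energy multiscaling in the random-bond Potts model\\
       to all orders in $N(q-2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the exponent $\tilde X_N$ of the $N$th moment of the
energy-energy correlator in the two-dimensional random-bond Potts model, in
the limit $q\to2$ with $N(q-2)$ fixed at any real value. For
$-3\pi/8<N(q-2)<9\pi/8$ we obtain a closed formula, which reproduces the
leading two-loop term of Jeng and Ludwig and gives its counterpart at every
loop order. Outside this window the moments are governed by non-perturbative
disorder configurations, which we determine exactly and prove to be globally
optimal. For high moments they break rotational symmetry, and the limiting
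spectrum grows like $\ln^2N$.
\end{abstract}

\section{Introduction}

Weak bond disorder drives the two-dimensional $q$-state Potts model to a new
critical point when $q>2$ \cite{Harris,Ludwig87}. Correlation functions are
not self-averaging there, and each of their moments has its own exponent. For
the connected correlator of the energy one writes
$\overline{\langle\varepsilon(0)\varepsilon(r)\rangle_{\rm c}^N}\propto
r^{-2\tilde X_N}$. Then $\tilde X_1=2-1/\nu$, while the slope $\tilde X_0'$ at
$N=0$ is the exponent seen in a typical sample.

Analytical work on these exponents has relied on an expansion in
$y=2-2X_\varepsilon=\frac{4}{3\pi}(q-2)+{\cal O}(q-2)^2$, where
$X_\varepsilon$ is the dimension of $\varepsilon$ in the pure model. Ludwig
treated the first three moments \cite{Ludwig90}. Davis and Cardy handled
general $N$ at one loop, and showed that the connected correlator isolates the
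leading replica operator \cite{Davis}. Jeng and Ludwig \cite{Jeng} reached two
loops, with the result
\begin{equation}
 \tilde X_N=N\left(1-\frac{y^2}{8}(3N-4)+{\cal O}(y^3)\right).
 \label{two-loop}
\end{equation}
To our knowledge, no published calculation for general $N$ goes further.

On the numerical side, the exponents follow from the cumulants of the Lyapunov
gap of a random transfer matrix \cite{JC98}. By tuning the disorder strength,
Jacobsen \cite{Jacobsen} obtained values of $\tilde X_0'$ and $\tilde X_1$ that
support Eq.~(\ref{two-loop}). Only two cumulants were kept, the higher ones
being numerically unstable but expected to be small. These two cumulants are
also all that Eq.~(\ref{two-loop}) contains. It describes a log-normal
distribution, and it must fail for high moments, since it eventually makes
$\tilde X_N$ negative.

Here we determine the spectrum for all real values of
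\begin{equation}
 x=\frac{Ny}{2}\simeq\frac{2}{3\pi}N(q-2),
\end{equation}
in the limit $q\to2$ at fixed $x$. We find
\begin{equation}
 y\tilde X_N\ \longrightarrow\ \Phi(x)=\left\{
 \begin{array}{ll}
  -4x^2-\frac14, & x\le-\frac14,\\[2pt]
  2x, & -\frac14\le x\le\frac34,\\[2pt]
  \lambda_+^2+\lambda_-^2-2\lambda_0^2, & x\ge\frac34,
 \end{array}\right.
 \label{Phi}
\end{equation}
where the last branch is parametrised by elliptic integrals in
Eqs.~(\ref{edges})--(\ref{param}). For $-\frac14<x<\frac34$ the multiscaling
appears at the next order. There $\tilde X_N=N+F(x)+{\cal O}(y)$, with
\begin{eqnarray}
 F(x)&=&\frac12\sqrt{1+4x}+2\sqrt{1+x}-\frac52-2x\nonumber\\
 &&+\sum_{j\ge2}\left[\sqrt{2j^2+2+4x+2\sqrt{(j^2-1)(j^2-1-4x)}}-2j\right].
 \label{F}
\end{eqnarray}
This gives the leading term of every higher cumulant of the Lyapunov gap.

The reduction to a saddle point in Section~\ref{sec:limit} rests on
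renormalised perturbation theory, as does Eq.~(\ref{two-loop}), and is not a
theorem about the lattice model. The resulting variational problem is solved
without any ansatz in Sections~\ref{sec:sum} and \ref{sec:saddle}, and the
fluctuations are evaluated in Section~\ref{sec:fluct}.

\section{The scaling limit}
\label{sec:limit}

We add to the action of the pure model the term
$\frac1{2\pi}\int m\,\varepsilon\,d^2w$, where $\varepsilon$ has a unit
normalised two-point function and $m$ is Gaussian, with
$\overline{m(w)m(w')}=2\pi u\,\delta(w-w')$. Higher cumulants of the disorder
are irrelevant near $q=2$. In this normalisation the variance flows according
to $du/d\ln r=yu-2u^2+{\cal O}(u^3)$ \cite{Ludwig87,DPP}, and the random fixed
point lies at $u_*=y/2+{\cal O}(y^2)$.

A conformal map sends the two energy operators to the ends of a cylinder, with
coordinate $w=\tau+i\theta$ and circumference $2\pi$ \cite{Cardy84}. The
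disorder then occupies a slab $0\le\tau\le T$, with $T\simeq2\ln r$. Let $C[m]$
be the connected correlator between the two ends, divided by its value at
$m=0$. Its moments behave as $e^{-(\tilde X_N-NX_\varepsilon)T}$, and are given
by
\begin{equation}
 \overline{C^N}=\frac{\int{\cal D}m\;e^{-S[m]/2u}}
 {\int{\cal D}m\;e^{-\frac1{4\pi u}\int m^2}},\qquad
 S[m]=\frac1{2\pi}\int m^2\,d^2w-2Nu\ln C[m].
 \label{path}
\end{equation}

At fixed $Nu$ the variance $u$ counts loops. We borrow this double scaling from
the study of operators of large charge at the Wilson-Fisher fixed point
\cite{Badel}. The saddle point is an optimal fluctuation of the disorder, of
the kind used for multifractal wave functions in Ref.~\cite{Falko}. The
ultraviolet divergences of the loop expansion are local, and are therefore
those of ordinary perturbation theory. They replace $u$ by its renormalised
value at the scale of the circumference, which is $u_*$. They also rescale the
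operators at the two ends, which does not affect the dependence on $T$. We thus
have $Nu=x+{\cal O}(y)$.

For a smooth $m$, the only divergence in the expansion in powers of $m$ is a
contribution to the free energy, and this cancels from $C$. Hence $\ln C[m]$ is
regular at $y=0$, and to leading order it may be evaluated in the Ising model.
We conclude that $y\tilde X_N$ tends to
\begin{equation}
 \Phi(x)=2x+\lim_{T\to\infty}\frac1T\inf_mS[m],
 \label{var}
\end{equation}
with $Nu=x$ and $q=2$ in $S$. The infimum runs over all smooth real functions
of $\tau$ and $\theta$ that vanish outside the slab.

\section{The sum rules}
\label{sec:sum}

At $q=2$ the field $m$ is the mass of a Majorana fermion,
\begin{equation}
 2\bar\partial\psi=m\chi,\qquad 2\partial\chi=m\psi,
 \label{dirac}
\end{equation}
where $2\bar\partial=\partial_\tau+i\partial_\theta$, and
$\varepsilon\propto\psi\chi$. Along with $(\psi,\chi)$, the conjugate
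$(\bar\chi,\bar\psi)$ is a solution. We shall find variables in which both
terms of $S$ are linear. To this end we adapt to the cylinder the scattering
theory of the planar Dirac equation \cite{Sung}. Related trace formulas on the
line and on the torus are reviewed in Ref.~\cite{Taimanov}.

We allow an arbitrary complex twist by writing
$(\psi,\chi)=e^{\kappa w}(\mu_1,\mu_2)$, with $\kappa=p+i\eta$ and
$\mu_1,\mu_2$ periodic in $\theta$. We call a solution bounded, or decaying, if
$\mu$ is so. The basic fact is that \emph{a bounded solution which decays
exponentially at either end is zero}. It follows from the similarity principle
\cite{Vekua}. On the unrolled cylinder, $f=e^{-\kappa w}(\psi+\bar\chi)$ is
bounded and satisfies $2|\bar\partial f|=|m||f|$. The ratio $\bar\partial f/f$
(set to zero where $f=0$) is thus bounded and supported in the slab. Its
once-subtracted Cauchy transform $\Sigma$ is ${\cal O}(\ln|w|)$. So
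$fe^{-\Sigma}$ is entire and polynomially bounded, and since it decays in one
direction it vanishes. The same argument for $(i\psi,i\chi)$ gives
$\psi=\chi=0$.

On the Fourier mode $e^{in\theta}$, the operators $2\bar\partial$ and
$2(\partial+\kappa)$ act as $\partial_\tau-n$ and $\partial_\tau+n+2\kappa$. Let
$G$ and $G_\kappa$ be their inverses with decaying kernels, the zero mode of
$G$ being integrated from $\tau=-\infty$. Then $G_\kappa$ is analytic in the
strips between the lines $p=j/2$, $j\in\mathbb Z$, and has limits on both sides
of each line. We define $\mu$ and $a(\kappa)$ by
\begin{equation}
 \mu_1=1+Gm\mu_2,\quad \mu_2=G_\kappa m\mu_1,\quad
 a(\kappa)=\mu_1\big|_{\tau=+\infty}=1+\frac1{2\pi}\int m\mu_2\,d^2w.
 \label{jost}
\end{equation}
The operator $GmG_\kappa m$ is compact on $L^2$ of the slab, because $G$ gains
one derivative. A solution of the homogeneous equations would decay at
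$\tau=-\infty$. By the Fredholm alternative, Eq.~(\ref{jost}) therefore has a
unique solution, analytic in each strip. Moreover $a\ne0$, since otherwise
$\mu$ would decay at $\tau=+\infty$. Logarithms are always defined by
continuity along the path $tm$, $0\le t\le1$.

Consider now a point $\kappa=j/2+i\eta$ on one of the lines. A bounded solution
behaves at each end as $(A_1e^{\kappa w},A_2e^{\bar\kappa\bar w})$. In the
limit from the right, the mode $n=-j$ of $G_\kappa$ is integrated from
$-\infty$, so the existence argument still applies. The resulting solution has
amplitudes $(1,0)$ at $-\infty$ and $(a_+,b)$ at $+\infty$, where
\begin{equation}
 b=\frac1{2\pi}\int m\mu_1\,e^{i(2\eta\tau+j\theta)}\,d^2w.
 \label{b}
\end{equation}
Together with its conjugate it spans the bounded solutions. The amplitudes at
the two ends are thus related by
\[
 {\cal M}=\begin{pmatrix}a_+&\bar b\\ b&\bar a_+\end{pmatrix}.
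\]
The basic fact gives $\det{\cal M}\ne0$, whence $\det{\cal M}>0$ by continuity
in $t$, and $|b|<|a_+|$. The limit from the left is fixed by $A_1=1$ at
$-\infty$ and $A_2=0$ at $+\infty$. It is unique because $a_+\ne0$, and it
yields $a_-=\det{\cal M}/\bar a_+$. Hence $\arg a$ is continuous across the
line, and the jump of $\ln a$ is
\begin{equation}
 \rho_j(\eta)=\ln\frac{a_+}{a_-}=-\ln\left(1-\frac{|b|^2}{|a_+|^2}\right)\ge0.
 \label{rho}
\end{equation}
For two solutions with twists $\kappa$ and $-\kappa$, Eq.~(\ref{dirac}) shows
that $\oint(\psi\psi'-\chi\chi')\,d\theta$ is independent of $\tau$. This gives
$a(\kappa)a(-\kappa)=1$, and so $\rho_{-j}(-\eta)=\rho_j(\eta)$.

For large $\kappa$ we use the identity
$G_\kappa\varphi=\varphi/2\kappa-\kappa^{-1}G_\kappa\partial\varphi$, valid for
smooth $\varphi$ supported in the slab. The kernel of each mode has modulus at
most one, so $\|G_\kappa\|\le T$ on the slab, uniformly in $\kappa$. The
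derivative lost in the identity is regained by $G$. Thus
$GmG_\kappa m={\cal O}(1/\kappa)$ on every Sobolev space of order at least one,
and $\mu_1=1+{\cal O}(1/\kappa)$, $\mu_2=m/2\kappa+{\cal O}(\kappa^{-2})$. It
follows that $\ln a=(4\pi\kappa)^{-1}\int m^2+{\cal O}(\kappa^{-2})$. It also
follows from Eq.~(\ref{b}) that $\rho_j(\eta)$ decays faster than any power of
$|j|+|\eta|$. Liouville's theorem now gives
\begin{equation}
 \ln a(\kappa)=\frac1{2\pi}\sum_j\int
 \frac{\rho_j(\eta')\,d\eta'}{\kappa-j/2-i\eta'},
 \label{cauchy}
\end{equation}
and the terms in $1/\kappa$ yield the first sum rule,
\begin{equation}
 \int m^2\,d^2w=2\sum_j\int\rho_j(\eta)\,d\eta.
 \label{sum1}
\end{equation}

The physical, antiperiodic fermion has $\kappa=\frac12$. Its propagator with
one point at $\tau=+\infty$ is a bounded solution. The amplitudes at that end
are fixed by the short-distance singularity and do not depend on $m$. The
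$2\times2$ matrix of propagators between the two ends is therefore
${\cal M}^{-1}$ times the free one. By Wick's theorem the connected energy
correlator is proportional to its determinant, so that
$C=1/\det{\cal M}=1/|a_+a_-|$ at $\kappa=\frac12$. We insert
Eq.~(\ref{cauchy}), in which the line $j=1$ cancels between the two sides, and
use the symmetry of $\rho$. This yields the second sum rule,
\begin{equation}
 \ln C=\frac1{2\pi}\sum_j\int\Pi_j(2\eta)\,\rho_j(\eta)\,d\eta,
 \label{sum2}
\end{equation}
where
\begin{equation}
 \Pi_j(\omega)=\re\frac1{\kappa^2-\frac14}\bigg|_{\kappa=\frac{j+i\omega}2}
 =\frac{2(j-1)}{(j-1)^2+\omega^2}-\frac{2(j+1)}{(j+1)^2+\omega^2},
 \label{Pi}
\end{equation}
and a term with vanishing numerator is to be omitted.

The densities $\rho_j$ are not arbitrary. On every line they obey the
constraint
\begin{equation}
 \partial_\eta\arg a\ \ge\ -T',\qquad T'=T+4\ln2,
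 \label{delay}
\end{equation}
which is analogous to Wigner's bound on the time delay. We were led to it, and
to the use of Eq.~(\ref{rho}), by the convexity properties of the spectral
curves of dimer models \cite{KOS}, but the following proof is direct.

Take the self-conjugate solution with amplitudes $(e^{i\beta},e^{-i\beta})$ at
$-\infty$. The function $f=e^{-\kappa w}\psi$ is now periodic in $\theta$. The
similarity principle on the sphere (the cylinder with its ends added) gives
$f=e^\phi$ with $\phi$ bounded and single-valued, and
\[
 2\bar\partial\phi=m\,e^{-i(2\eta\tau+j\theta+2\im\phi)}.
\]
No non-trivial real combination of $f$ and $\partial_\beta f$ has a zero, for
the same reason. Hence $H=\partial_\beta\phi$ has $h=\im H>0$ everywhere. Both
$H$ and $g=\partial_\eta\phi+iw$ solve the linearised equation, which has the
form $\bar\partial g=B\im g$. Writing $g=U+VH$ with $U,V$ real, we get
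$\bar\partial U+H\bar\partial V=0$, that is,
\[
 U_\tau=hV_\theta-(\re H)V_\tau,\qquad -U_\theta=hV_\tau+(\re H)V_\theta.
\]
Here $V$ is periodic, while $U$ decreases by $2\pi$ around the cylinder. Let
$\langle\cdot\rangle_\theta$ be the angular mean, and put
$P(\tau)=-\langle VU_\theta\rangle_\theta$. For any real constant $c$ we then
have
\[
 P'=\langle h|\nabla V|^2\rangle_\theta\ge0,\qquad
 1=\langle hV_\tau+(\re H-c)V_\theta\rangle_\theta,
\]
so that $P'\ge1/\langle|H-c|^2/h\rangle_\theta$ by the Cauchy-Schwarz
inequality.

Each half-cylinder outside the slab is conformally a disc, on which
$h/|H-c|^2=-\im(H-c)^{-1}$ is positive and harmonic. Choose $c$ to be the value
of $\re H$ at its centre. Harnack's inequality then gives
$P'\ge\tanh(d/2)/h(\pm\infty)$ at a distance $d$ from the slab. Let $\vartheta$
be the value of $\im\phi$ at $+\infty$, namely
\[
 \vartheta=\beta+\arg a_++\arg\big(1+e^{-2i\beta}\,\bar b/a_+\big).
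\]
Then $h(-\infty)=1$ and $h(+\infty)=\partial_\beta\vartheta$. At the two ends
$P=\tau+o(1)$ and
$P=(\tau+\partial_\eta\vartheta)/\partial_\beta\vartheta+o(1)$ respectively. We
integrate $P'$ from $-\ell$ to $T+\ell$, using
$\int_0^\ell\tanh(s/2)\,ds=\ell-2\ln2+o(1)$. The terms in $\ell$ cancel, leaving
$T+\partial_\eta\vartheta\ge-2\ln2\,(1+\partial_\beta\vartheta)$. Since
$|b|<|a_+|$, the last term of $\vartheta$ has zero mean over $\beta$. Averaging
over $\beta$ thus proves Eq.~(\ref{delay}).

\section{The saddle point}
\label{sec:saddle}

The two sum rules combine into
\begin{equation}
 S=\frac1\pi\sum_j\int\big[1-x\Pi_j(2\eta)\big]\rho_j(\eta)\,d\eta.
 \label{Slin}
\end{equation}
Now $\Pi_0=-4/(1+\omega^2)$ and $\Pi_{\pm1}=-4/(4+\omega^2)$, while
$|\Pi_j|\le4/(j^2-1)$ for $|j|\ge2$. Thus $-4\le\Pi_j\le\frac43$, with the
extremes at $\omega=0$ and $j=0$, $j=\pm2$ respectively. For every $m$, however
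large, we therefore have
\begin{equation}
 -\frac1\pi\int m^2\,d^2w\ \le\ \ln C[m]\ \le\ \frac1{3\pi}\int m^2\,d^2w.
\end{equation}
So $m=0$ is the global minimum of $S$ for $-\frac14\le x\le\frac34$, which is
the middle line of Eq.~(\ref{Phi}).

Outside this window the constraint (\ref{delay}) comes into play, and we
construct a Lagrange multiplier for it. Let $\Gamma$ be a finite union of
segments of the lines $p=j/2$, each symmetric about the real axis. Suppose that
$Q(\kappa)$ is analytic and bounded off $\Gamma$, apart from simple poles at
$\kappa=\pm\frac12$ with residues $\mp x$, and that $Q=1+Q_2/\kappa^2+\cdots$
at infinity. We require two further properties:
\begin{itemize}
\item[(i)] $\re Q\ge0$ on all the lines $p=j/2$, away from the poles;
\item[(ii)] the jump of $Q$ across $\Gamma$, right minus left, is $iD(\eta)$,
with $D$ real, odd and H\"older continuous, and $\eta D\le0$.
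\end{itemize}
Cauchy's formula gives
\[
 Q(\kappa)=1-\frac{x}{\kappa^2-\frac14}
 +\frac1{2\pi}\int_\Gamma\frac{iD(\eta')\,d\eta'}{\kappa-\kappa'},\qquad
 Q_2=-x-\frac1{2\pi}\int_\Gamma\eta D\,d\eta.
\]
We use this to eliminate $1-x\Pi_j$ from Eq.~(\ref{Slin}). Exchanging the order
of integration (a principal value on $\Gamma$ itself) and using
Eq.~(\ref{cauchy}), we obtain
\[
 S=\frac1\pi\sum_j\int\rho_j\re Q\,d\eta
 -\frac1\pi\int_\Gamma D\,(\arg a+T'\eta)\,d\eta
 +\frac{T'}\pi\int_\Gamma\eta D\,d\eta.
\]
The first term is non-negative by (i). The second, including its sign, is
non-negative by (ii), because $\arg a+T'\eta$ is non-decreasing. Hence
$S\ge(-2Q_2-2x)T'$ for every $m$, and
\begin{equation}
 \Phi(x)\ge-2Q_2.
 \label{lower}
\end{equation}

Upper bounds come from profiles $m(\theta)$ that do not depend on $\tau$. Let
$\lambda_0$ be the lowest positive antiperiodic eigenvalue of the Dirac
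Hamiltonian $-i\sigma_3\partial_\theta+m\sigma_1$. For the profiles used below
it is doubly degenerate, and it stays isolated as the profile is switched on.
We do this adiabatically, over a length independent of $T$ at each end of the
slab. Then $\ln C=-(2\lambda_0-1)T+{\cal O}(1)$, and
\begin{equation}
 \Phi(x)\le\langle m^2\rangle_\theta+4x\lambda_0.
 \label{upper}
\end{equation}

For $x<-\frac14$ we take a constant mass $M$, chosen so that
$\lambda_0=(M^2+\frac14)^{1/2}=-2x$. Eq.~(\ref{upper}) gives
$\Phi\le-4x^2-\frac14$. For the lower bound we take
\[
 Q=\frac{\kappa\sqrt{\kappa^2+M^2}}{\kappa^2-\frac14},\qquad
 \Gamma=[-iM,iM].
\]
Its residue at $\frac12$ is $\lambda_0/2=-x$, and
$D=-2\eta\sqrt{M^2-\eta^2}/(\eta^2+\frac14)$ satisfies (ii). In terms of
$\xi=1/(\kappa^2-\frac14)$ we have $Q^2=(1+\xi/4)(1+\lambda_0^2\xi)$. The real
part of $Q$ is negative only when $\re\xi$ lies to the left of the midpoint of
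the two roots. This requires $\re\xi<-2$, which means $|\kappa|<\frac12$. The
only line entering that disc is $p=0$, and on it $Q$ is imaginary or positive.
So (i) holds. Since $-2Q_2=-M^2-\frac12=-4x^2-\frac14$, the two bounds
coincide.

For $x>\frac34$ the unstable mode is $j=\pm2$, and we take its non-linear
continuation,
\begin{equation}
 m(\theta)=(\lambda_+-\lambda_-)\,
 {\rm sn}\big((\lambda_++\lambda_-)\theta,k\big),\qquad
 \lambda_\pm=\frac{2K(k)}\pi(1\pm k),
 \label{edges}
\end{equation}
with modulus $0<k<1$. This function has period $\pi$, and it is the kink
crystal of the Gross-Neveu model \cite{Thies,Basar}. Put
$R(\lambda)=(\lambda^2-\lambda_-^2)(\lambda^2-\lambda_+^2)$, with
$\sqrt R\sim\lambda^2$ at infinity, and define the average
\begin{equation}
 \langle\varphi\rangle_t=\frac2\pi\int_{\lambda_-}^{\lambda_+}
 \frac{\varphi(t)\,dt}{\sqrt{|R(t)|}}.
\end{equation}
It is normalised because the arithmetic-geometric mean of $\lambda_+$ and
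$\lambda_-$ equals one. We use the known spectral data of the profile
(\ref{edges}) \cite{Thies,Basar}. On the infinite line the Hamiltonian has
exactly two gaps, $\lambda_-<|\lambda|<\lambda_+$. Its quasi-momentum is the
odd function with $d\kappa/d\lambda=(\lambda^2-\langle t^2\rangle_t)/\sqrt R$,
and $\langle m^2\rangle_\theta=\lambda_+^2+\lambda_-^2-2\langle t^2\rangle_t$.

For $\re\lambda>0$ the quasi-momentum can be written as
\[
 \kappa=1+\sqrt{R(\lambda)}\,\Big\langle\frac1{\lambda+t}\Big\rangle_t.
\]
Indeed, this vanishes at $\lambda=0$ since
$\langle1/t\rangle_t=1/\lambda_+\lambda_-$. Its derivative is correct by the
identity
\[
 \sqrt{R(\lambda)}\,\partial_\lambda\frac{\sqrt{R(\lambda)}}{\lambda+t}
 -\sqrt{R(t)}\,\partial_t\frac{\sqrt{R(t)}}{\lambda+t}=\lambda^2-t^2,
\]
whose second term averages to zero. The function $\kappa(\lambda)$ is a
Schwarz-Christoffel map \cite{Marchenko}. It takes the plane cut along the gaps
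onto the plane cut along two vertical slits through $\kappa=\pm1$, and these
slits will be our $\Gamma$. The level $\lambda_0\in(0,\lambda_-)$ is fixed by
$\kappa(\lambda_0)=\frac12$, and we relate $k$ to $x$ as follows:
\begin{equation}
 \sqrt{\delta_+\delta_-}\,\Big\langle\frac1{\lambda_0+t}\Big\rangle_t=\frac12,
 \qquad x=\frac{\langle t^2\rangle_t-\lambda_0^2}{2\lambda_0},
 \label{param}
\end{equation}
where $\delta_\pm=\lambda_\pm^2-\lambda_0^2$. This $x$ is continuous in $k$. It
tends to $\frac34$ as $k\to0$ and to infinity as $k\to1$, so every $x>\frac34$
is reached. Eq.~(\ref{upper}) now reads
$\Phi\le\lambda_+^2+\lambda_-^2-2\lambda_0^2$.

The matching multiplier is
\[
 Q=\frac{\sqrt{R(\lambda)}}{\lambda^2-\lambda_0^2},
\]
regarded as a function of $\kappa$. Its residue at $\kappa=\frac12$ is $-x$ by
Eq.~(\ref{param}), and $-2Q_2=\lambda_+^2+\lambda_-^2-2\lambda_0^2$. It remains
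to check (i) and (ii). Since $Q$ is even we may take $\re\lambda>0$, where
\begin{equation}
 \kappa-1=Q\,\Big\langle\frac{\lambda^2-\lambda_0^2}{\lambda+t}\Big\rangle_t.
 \label{key}
\end{equation}

On the upper edge of the gap, $\kappa-1=i\eta$ with $\eta>0$, and $Q$ is
imaginary. The average in Eq.~(\ref{key}) is there positive and increasing in
$\lambda$. At a given height $\eta$, the right side of the slit has the larger
$\lambda$, and hence the smaller $\im Q$. This proves (ii).

For (i) we set $\xi=1/(\lambda^2-\lambda_0^2)$, so that
$Q^2=(1-\delta_-\xi)(1-\delta_+\xi)$. Then $\re Q<0$ only for
$\re\xi>\frac12(1/\delta_-+1/\delta_+)$. In the $\lambda^2$ plane this region is
a disc whose leftmost point is $\lambda_0^2$. On the upper half of its boundary
$Q=i|Q|$, with $|Q|\le\sqrt{\delta_+\delta_-}\,|\xi|$, and therefore
$|Q|\im\lambda^2\le\sqrt{\delta_+\delta_-}$. There we also have
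$\re\lambda^2\ge\lambda_0^2$. This implies $\re\lambda\ge\lambda_0$ and
$|\lambda|^2+\lambda_0^2\le2(\re\lambda)^2$, so that
\[
 0\le\im\frac{\lambda^2-\lambda_0^2}{\lambda+t}
 =\im\lambda\;\frac{|\lambda|^2+\lambda_0^2+2t\re\lambda}{|\lambda+t|^2}
 \le\frac{\im\lambda^2}{\lambda_0+t}.
\]
Eqs.~(\ref{key}) and (\ref{param}) then give $0\le1-\re\kappa\le\frac12$ on this
half of the boundary, and by reflection on all of it. On the part of the cut
inside the disc, $\re\kappa=1$. The maximum principle yields
$\frac12<\re\kappa<1$ in the rest of the disc. Thus $\re Q$ is negative only
strictly between two adjacent lines, which proves (i). The bounds (\ref{lower})
and (\ref{upper}) again coincide, and Eq.~(\ref{Phi}) is established.

The limits of the last branch are elementary. For small $k$ one has
$\langle m^2\rangle_\theta\simeq2k^2$, $\langle t^2\rangle_t\simeq1+k^2/2$ and
$\lambda_0\simeq\frac12-\frac23k^2$, whence $x\simeq\frac34+\frac{13}6k^2$. For
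$k\to1$ one has $\lambda_+\simeq\frac2\pi\ln(4\lambda_+/\lambda_-)$,
$\langle t^2\rangle_t\simeq2\lambda_+/\pi$ and
$\lambda_0\simeq\lambda_-/\sqrt2$. Since Eq.~(\ref{upper}) is stationary at the
optimum, $\Phi'=4\lambda_0$. We thus find
\begin{equation}
 \Phi\simeq2x-\frac8{13}\Big(x-\frac34\Big)^2\quad\Big(x\downarrow\frac34\Big),
 \qquad
 \Phi\simeq\frac4{\pi^2}\ln^2\big(2\sqrt2\,\pi x\big)\quad(x\to\infty).
\end{equation}
In particular $\Phi'>0$, so that the spectrum never turns negative for $N>0$.
At both edges of the window $\Phi'$ is continuous and $\Phi''$ jumps.

The optimal sample for a high moment consists of four sectors, alternately
ordered and disordered. The four walls between them run from one energy
operator to the other. Each wall carries a chiral Majorana mode, and four walls
are the fewest that let both fermions in $\varepsilon$ travel the same way.

\section{The fluctuations}
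\label{sec:fluct}

For $-\frac14<x<\frac34$ we expand around $m=0$. By duality $\ln C$ is even in
$m$, so its vertices have at least two legs. A connected diagram for
$\ln\overline{C^N}$ with $v$ vertices and $\ell$ disorder lines is proportional
to $N^vu^\ell$. We have $v\le\ell$, with equality only for rings of two-leg
vertices. The coefficient of $y^\ell$ in $\tilde X_N-N$ is therefore a
polynomial in $N$ of degree at most $\ell$. For $\ell\ge2$ its top coefficient
is given by a ring evaluated at $q=2$. The remaining diagrams, and the
dependence of the vertices on $q$, contribute ${\cal O}(y)$ at fixed $x$.

The rings sum to a Gaussian determinant. To lowest order $\rho_j=|b|^2$, and
$b$ is the Fourier transform of $m$ at frequency $\omega=2\eta$, by
Eqs.~(\ref{rho}) and (\ref{b}). Eq.~(\ref{Slin}) then shows that the ratio of
the two quadratic forms in Eq.~(\ref{path}) is $1-x\Pi_j(\omega)$. The ring with
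a single vertex needs no calculation. It belongs to the term linear in $N$,
which is $N\tilde X_0'=N+{\cal O}(Ny^2)$ by Eq.~(\ref{two-loop}). Hence
$\tilde X_N=N+F(x)+{\cal O}(y)$, with
\begin{equation}
 F(x)=\frac12\sum_{j\in\mathbb Z}\int\frac{d\omega}{2\pi}
 \Big[\ln\big(1-x\Pi_j(\omega)\big)+x\Pi_j(\omega)\Big].
\end{equation}
This converges absolutely, since $\Pi_j={\cal O}(1/(j^2+\omega^2))$.

The integrals follow from
$\int\frac{d\omega}{2\pi}\ln\frac{\omega^2+\omega_1^2}{\omega^2+\omega_2^2}
=\omega_1-\omega_2$. The modes $j=0$ and $j=\pm1$ give
$\frac12(\sqrt{1+4x}-1-2x)$ and $2\sqrt{1+x}-2-x$. For $j\ge2$ the integral of
$\Pi_j$ vanishes, and with $d=j^2-1$ we have
\[
 1-x\Pi_j=\frac{\omega^4+(2j^2+2+4x)\,\omega^2+d(d-4x)}
 {\big(\omega^2+(j-1)^2\big)\big(\omega^2+(j+1)^2\big)}.
\]
Adding the two frequencies of the numerator, subtracting those of the
denominator, and doubling for $\pm j$, we arrive at Eq.~(\ref{F}).

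The $j$th summand of Eq.~(\ref{F}) expands as
\[
 -\frac{x^2}{jd}-\frac{2x^3}{jd^2}
 -\Big(\frac5{jd^3}+\frac1{4j^3d^2}\Big)x^4
 -\Big(\frac{14}{jd^4}+\frac1{j^3d^3}\Big)x^5-\cdots.
\]
By partial fractions, the six sums over $j\ge2$ are, in order of appearance,
\[
 \frac14,\quad\frac1{16},\quad\frac{\zeta(3)}4-\frac9{32},\quad
 \zeta(3)-\frac{19}{16},\quad\frac{117}{256}-\frac{3\zeta(3)}8,\quad
 \frac{29}{32}-\frac{3\zeta(3)}4.
\]
The resulting coefficients of $F=\sum_{\ell\ge2}F_\ell x^\ell$ are collected in
Table~\ref{tab:res}. The first of them gives $-\frac38N^2y^2$, exactly as in
Eq.~(\ref{two-loop}). Jeng and Ludwig obtained this term by replica
combinatorics in position space, so the agreement is an independent check of
the kernel (\ref{Pi}) and of our normalisations.

\begin{table}
 \begin{center}
 \renewcommand{\arraystretch}{1.4}
 \begin{tabular}{c|c|c}
 $\ell$ & $F_\ell$ & coefficient of $N^\ell(q-2)^\ell$ in $\tilde X_N$\\ \hline
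 2 & $-\frac32$ & $-2/(3\pi^2)$\\
 3 & $2$ & $16/(27\pi^3)$\\
 4 & $-\frac38\big(9+4\zeta(3)\big)$ & $-2\big(9+4\zeta(3)\big)/(27\pi^4)$\\
 5 & $\frac34\big(9+8\zeta(3)\big)$ & $8\big(9+8\zeta(3)\big)/(81\pi^5)$
 \end{tabular}
 \end{center}
 \caption{\label{tab:res}Highest power of $N$ in $\tilde X_N$ at $\ell$ loops,
 from Eq.~(\ref{F}). The first row agrees with Ref.~\cite{Jeng}.}
\end{table}

The coefficient of $N^\ell$ in $\tilde X_N$ is $-1/\ell!$ times the $\ell$th
cumulant of $\ln C$ per unit length. For $\ell\ge2$ that cumulant thus
contributes $F_\ell(y/2)^\ell\,[1+{\cal O}(y)]$ to $\tilde X_1$, which confirms
the hierarchy assumed in Ref.~\cite{Jacobsen}. To leading order in each
cumulant, the terms omitted there add up to $F(y/2)+\frac38y^2$. This is about
$+0.002$ for $q=2.5$ and $+0.01$ for $q=3$, within the quoted error bars of
$0.01$ and $0.02$.

\section{Conclusion}

We have extended the two-loop multiscaling exponents of the energy to a
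spectrum that covers all real values of $N(q-2)$ as $q\to2$. In the window
$-3\pi/8<N(q-2)<9\pi/8$, Eq.~(\ref{F}) resums the highest power of $N$ at every
loop order. Beyond it the expansion around the homogeneous system fails, and
the exponents are given by Eq.~(\ref{Phi}). Sufficiently negative moments are
governed by a rotationally invariant shift of the temperature, and high positive
moments by a four-sector pattern. The distribution of the correlator is
accordingly far from log-normal in its tails.

We have not computed the lower powers of $N$ at three loops and beyond. These
would be needed to give $\tilde X_0'$ and $\tilde X_1$ themselves to order
$y^3$. Nor do we claim that the singularities at the edges of the window stay
sharp at fixed $q$, where we expect them to be rounded. For $q=3$ the
leading-order estimates of their positions are $N\approx-1.25$ and
$N\approx3.75$. Transfer matrix calculations that sample rare disorder
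configurations might therefore reach both regimes.

\end{document}
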